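\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Hamiltonicity in Thin and Polygonal Grid Graphs:\\ Short Proofs, with One Tile per Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2017, Demaine and Rudoy~\cite{DR} proved that Hamiltonicity is NP-complete in thin hexagonal and in polygonal square grid graphs, but polynomially solvable in thin polygonal grid graphs of all three shapes. We give shorter proofs of all of these results. Each hardness proof starts from an unrestricted graph on the same grid and replaces every vertex by a copy of one fixed tile, placed by an affine formula. There are no wires to route and no logic gadgets. For the hexagonal algorithm, one observation about alternating cycles replaces the case analysis.
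\end{abstract}

\section{Introduction}

Hamiltonicity is NP-complete in square grid graphs~\cite{IPS}, and also in triangular and hexagonal ones~\cite{Arkin}. Arkin et al.~\cite{Arkin} asked which geometric restrictions preserve this hardness. Demaine and Rudoy settled two of their open cases and identified a new tractable one.

\begin{theorem}[\cite{DR}]\label{thm:main}
Hamiltonicity is
\begin{enumerate}
\item[(a)] polynomially solvable in thin polygonal triangular, square, and hexagonal grid graphs;
\item[(b)] NP-complete in thin hexagonal grid graphs; and
\item[(c)] NP-complete in polygonal square grid graphs.
\end{enumerate}
\end{theorem}

Both of their hexagonal arguments pass through Tree-Residue Vertex-Breaking (TRVB), a problem classified in a companion paper~\cite{TRVB}. Later work streamlined the correspondence between TRVB and Hamiltonian cycles~\cite{MIT} and applied TRVB to further grids, including thin ones~\cite{Gopinath,HouLynch}. We know of no earlier proof of (b) that avoids TRVB, and of no other proof of (c).

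\paragraph*{Our Results}
We reprove all of Theorem~\ref{thm:main}. Table~\ref{tab:compare} compares the arguments. We use only the following three older results, none of which involves thin or polygonal graphs.
\begin{enumerate}
\item[(F1)] Hamiltonicity of square grid graphs is NP-complete~\cite{IPS}.
\item[(F2)] Hamiltonicity of hexagonal grid graphs is NP-complete~\cite{Arkin}.
\item[(F3)] In a graph of maximum degree at most $3$, a minimum feedback vertex set (a smallest set of vertices meeting every cycle) can be found in polynomial time~\cite{UKG}.
\end{enumerate}
Like the TRVB algorithm invoked in~\cite{DR}, the algorithm in (F3) is an application of matroid parity.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{1.1in}|p{2.55in}|p{2.15in}|}
\hline
Class & Proof in \cite{DR} & Proof here \\ \hline\hline
Thin polygonal hexagonal & enumeration of local solutions, pruning by infinite descent, TRVB & one lemma on alternating cycles, (F3) \\ \hline
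Thin hexagonal & hardness of TRVB, planar layout, wires, a six-terminal gadget & one 37-vertex tile, (F2) \\ \hline
Polygonal square & planar 3SAT, wires, turns, two kinds of enforcer, variable and clause gadgets & one tile made of a center and four copies of a 16-vertex arm, (F1) \\ \hline
\end{tabular}
\caption{Ingredients of the original proofs and of the present ones.}
\label{tab:compare}
\end{table}

Several ideas are borrowed. Simulating a vertex by a cluster that can be traversed between any two terminals goes back at least to Itai, Papadimitriou, and Szwarcfiter~\cite{IPS}, and the middle of our square tile is their $3\times3$ cluster with four tentacles. Substitution into hexagonal grid graphs was used for other tilings in~\cite{Gopinath,HouLynch}. Our contribution to (b) and (c) is a pair of tiles whose unions are always thin and always polygonal, respectively. In (a), merging cycles is a standard method~\cite{Arkin,UL}, and our choice of where to merge adapts an extremal argument of~\cite{DR}. The characterization in Theorem~\ref{thm:hexeasy} is also from~\cite{DR}, with a new proof.

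Section~\ref{sec:terms} fixes terminology. Sections~\ref{sec:easy}, \ref{sec:hex}, and~\ref{sec:square} prove parts (a), (b), and (c).

\section{Terminology for Grid Graphs}\label{sec:terms}

Fix a tiling of the plane by regular triangles, squares, or hexagons. We call these polygons \defn{cells} and their corners \defn{lattice points}.

\begin{definition}
A \defn{grid graph} $G$ is the subgraph of the tiling induced by a finite set of lattice points. A \defn{pixel} is a cell with all its corners in $G$. A bounded face of $G$ that is not a pixel is a \defn{hole}. The \defn{boundaries} of $G$ are those of its holes and of its outer face.
\end{definition}

\begin{definition}
A grid graph is \defn{thin} if each vertex lies on a boundary, that is, if no vertex is surrounded by pixels. It is \defn{polygonal} if each vertex and each edge lies on a pixel, and no vertex lies on two boundaries (so that deleting a vertex never merges two of them).
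\end{definition}

The last condition certainly holds if the pixels at each vertex are consecutive around it. The graphs built in Section~\ref{sec:square} have this stronger property.

\section{Thin Polygonal Grid Graphs are Easy}\label{sec:easy}

A graph that is not 2-connected can be rejected at once. So throughout this section, $G$ is a 2-connected thin polygonal grid graph. Its boundaries are then disjoint cycles that together cover all vertices.

\subsection{Triangular and Square Grids}

\begin{theorem}\label{thm:trisq}
If $G$ is triangular or square, then $G$ is Hamiltonian.
\end{theorem}

The triangular case is due to Arkin et al.~\cite{Arkin}; we include it because one argument handles both grids.

\begin{proof}
Draw the lattice in horizontal rows. The \emph{height} of a hole is the highest row with a lattice point inside the hole. The outer face has infinite height. For each hole $F$ we find a 4-cycle of $G$ with horizontal bottom and top sides such that
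\begin{itemize}
\item the bottom side is on the boundary of $F$, with $F$ below it;
\item the top side is on the boundary of a higher face, and below it is a pixel whose lowest corners are on the boundary of $F$.
\end{itemize}
Let $p$ be a highest lattice point inside $F$, say in row $0$. Every cell in $F$ has a corner inside $F$, so the boundary of $F$ does not rise above row $1$.

In the square grid, take $p=(0,0)$. The points $(-1,1),(0,1),(1,1)$ belong to $G$. The two edges between them have $F$ below, and hence pixels above. Since $(0,2)$ is not surrounded by pixels, one of these two pixels lies directly under a cell with a missing corner in row $3$. That pixel is the required 4-cycle.

In the triangular grid, the two upper neighbors $a,b$ of $p$ belong to $G$, and there is a pixel $abc$ above $ab$. The vertex $c$ is in row $2$, so $ac$ and $bc$ join different boundaries. They are therefore not boundary edges, and lie on further pixels $acd$ and $bce$. Since $c$ is not surrounded by pixels, one of its neighbors in row $3$ is missing, say the one above $cd$. Take the 4-cycle $abcd$.

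Now start with the outer boundary and absorb the holes in order of decreasing height. To absorb $F$, delete the top side of its 4-cycle from the current cycle, delete the bottom side from the boundary of $F$, and insert the other two sides. This joins the two cycles into one, provided that the top side was not deleted earlier. It was not deleted as a bottom side, because there is a pixel below it. It was not deleted as the top side for another hole, because the lowest corners of that pixel lie on no boundary but that of $F$. The final cycle covers all boundary vertices, and hence all vertices.
\end{proof}

\subsection{Hexagonal Grids}

Now let $G$ be hexagonal, and call an edge \defn{inner} if it lies on two pixels. A vertex of degree $3$ lies on at least two pixels because $G$ is polygonal, and on at most two because $G$ is thin. Hence the inner edges form a perfect matching $M$ of the vertices of degree $3$. Let $D$ be the graph whose vertices are the pixels, two being adjacent if they share a side. Since $M$ is a matching, $D$ has maximum degree at most $3$.

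\begin{theorem}\label{thm:hexeasy}
$G$ is Hamiltonian if and only if $D$ has an independent set $S$ of degree-$3$ vertices such that $D-S$ is a tree.
\end{theorem}

\begin{corollary}\label{cor:hexeasy}
Hamiltonicity of thin polygonal hexagonal grid graphs is polynomially solvable.
\end{corollary}

\begin{proof}
We use a standard count. Let $D$ have $n$ vertices and $m$ edges. If $D-S$ is a forest with $k\ge1$ components, then counting its edges gives $n-|S|-k\ge m-3|S|$. Thus $2|S|\ge m-n+1$, with equality exactly when $k=1$ and $S$ is an independent set of degree-$3$ vertices. So $G$ is Hamiltonian if and only if a minimum feedback vertex set of $D$ has size $(m-n+1)/2$. Apply (F3).
\end{proof}

The theorem rests on the following lemma.

\begin{lemma}\label{lem:alt}
A cycle $Z$ of $G$ whose edges are alternately inner and non-inner bounds a pixel.
\end{lemma}

\begin{proof}
All vertices of $Z$ have degree $3$. A non-inner edge of $Z$ lies on a pixel, and the inner edges at its two ends lie on that same pixel. So $Z$ turns the same way at both ends of the edge. These pairs of turns cannot alternate between left and right all around $Z$, since the total turning is $\pm360^\circ$. Hence $Z$ makes two such pairs of turns in a row in the same direction. It therefore follows five consecutive sides of a pixel, the first and last of which are inner.

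Let $uv$ be the sixth side, and suppose that it is not in $Z$. Then $Z$ leaves the pixel along edges $uu'$ and $vv'$, where $u',u,v,v'$ are consecutive corners of the other cell at $uv$. As $u'$ and $v'$ have degree $3$, the remaining two corners of that cell are in $G$, so it is a pixel. Then $uv$ is a second inner edge at $u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hexeasy}]
For a set $X$ of pixels, let $\partial X$ be the set of edges lying on exactly one member of $X$. If $P$ is the set of all pixels, then $\partial P=E(G)\setminus M$.

The 2-factors of $G$ are the complements of the perfect matchings of its degree-$3$ vertices. These matchings are obtained from $M$ by switching along disjoint alternating cycles. By Lemma~\ref{lem:alt}, they are the sets $M\sd\partial S$, where $S$ is an independent set of degree-$3$ vertices of $D$. So the 2-factors are exactly the sets $\partial P\sd\partial S=\partial(P\setminus S)$.

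It remains to see that such a 2-factor is a single cycle if and only if $D-S$ is a tree. If it is a single cycle, then the cells inside it are the members of $P\setminus S$, and all their corners lie on it. They thus dissect a polygon along chords, so their adjacency graph is a tree. Conversely, build a tree of pixels by adding one leaf at a time. Hexagonal cells that meet share a side, so each new pixel meets the earlier ones in exactly one side, and the boundary remains a single cycle.
\end{proof}

Theorem~\ref{thm:trisq} and Corollary~\ref{cor:hexeasy} give Theorem~\ref{thm:main}(a).

\section{Thin Hexagonal Grid Graphs are Hard}\label{sec:hex}

Membership in NP is clear, so (F2) and the next theorem give Theorem~\ref{thm:main}(b). In both reductions we may assume that the input is connected and has at least three vertices.

\begin{theorem}\label{thm:hex}
Hamiltonicity of hexagonal grid graphs reduces in polynomial time to Hamiltonicity of thin hexagonal grid graphs.
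\end{theorem}

\subsection{Substituting Tiles}

The following lemma serves for both reductions.

\begin{lemma}\label{lem:sub}
Let $G$ be a graph with at least three vertices. Let $G^*$ be a properly 2-colored graph whose vertices are partitioned into \defn{tiles} $T_v$, $v\in V(G)$. Suppose that each tile has two or more distinguished vertices, its \defn{ports}, all of one color, and that:
\begin{enumerate}
\item[(i)] any two ports of a tile are the ends of a Hamiltonian path of that tile;
\item[(ii)] each edge $uv$ of $G$ has a \defn{link}, an edge of $G^*$ from a port of $T_u$ to a port of $T_v$, and the links are pairwise disjoint;
\item[(iii)] if an edge of a Hamiltonian cycle of $G^*$ joins different tiles $T_u$ and $T_v$, then $uv\in E(G)$, and each end of the edge has the color of the ports of its own tile.
\end{enumerate}
Then $G^*$ is Hamiltonian if and only if $G$ is.
\end{lemma}

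\begin{proof}
Given a Hamiltonian cycle of $G$, take the links of its edges and connect them by the paths in~(i).

Conversely, by (i), each tile has exactly one more vertex of its port color than of the other color. A Hamiltonian cycle of $G^*$ splits the tile into paths. By (iii), each of these paths begins and ends in the port color, so it too has a surplus of one. Hence there is only one path. The cycle thus visits each tile once, and by (iii) the order of the visits is a Hamiltonian cycle of $G$.
\end{proof}

\subsection{The Tile}

Draw the hexagonal lattice as a brick wall. Its vertex set is $\mathbb Z^2$, all horizontal unit edges are present, and $(x,y)$ is joined to $(x,y+1)$ when $x+y$ is even. Color each point \emph{even} or \emph{odd} according to $x+y$. Let $T$ consist of the following 37 points.
\[
\begin{array}{c|ccccc}
y & -1 & 0 & 1 & 2 & 3\\ \hline
x & [7,9] & [4,10] & [3,8]\cup[10,11] & [0,6]\cup[8,11] & [0,4]\cup[6,8]
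\end{array}
\]
Its ports are the even points $W=(4,0)$, $E=(10,0)$, and $N=(1,3)$. Figure~\ref{fig:hexpaths} gives the three paths required by~(i).

\begin{figure}[ht]
\centering
\begin{minipage}{4.7in}
\begin{verbatim}
the tile T                      from W to E

o-N-o-o-o   o-o-o               o-N-o-o-o   o-o-o
|   |   |   |   |               |       |   |   |
o-o-o-o-o-o-o   o-o-o-o         o-o-o-o o-o-o   o-o-o-o
      |   |           |               |               |
      o-o-o-o-o-o   o-o               o-o-o-o-o-o   o-o
        |   |   |   |                           |   |
        W-o-o-o-o-o-E                   W-o-o-o o-o E
              |   |                           |   |
              o-o-o                           o-o-o

from W to N                     from N to E

o-N o-o-o   o-o-o               o-N o-o-o   o-o-o
|   |   |   |   |               |   |   |   |   |
o-o-o o-o o-o   o-o-o-o         o-o-o o-o o-o   o-o-o-o
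      |   |           |               |   |           |
      o-o-o o-o-o   o-o               o-o o-o-o-o   o-o
            |   |   |                   |       |   |
        W-o-o o-o o-E                   W-o-o-o o-o E
              |   |                           |   |
              o-o-o                           o-o-o
\end{verbatim}
\end{minipage}
\caption{The hexagonal tile and a Hamiltonian path for each pair of ports.}
\label{fig:hexpaths}
\end{figure}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hex}]
Let $L(x,y)=(7x-12y,\,7y)$. For every lattice point $v$, put
\[
T_v=\begin{cases} L(v)+T & \text{if $v$ is even,}\\ L(v)+(14,0)-T & \text{if $v$ is odd.}\end{cases}
\]
The point $L(v)$ has the parity of $v$. The maps $z\mapsto w+z$ for even $w$ and $z\mapsto w-z$ for odd $w$ are symmetries of the wall. So $T_v$ is a copy of $T$, and we give it the corresponding ports. On input $G$, output the grid graph $G^*$ induced by the tiles $T_v$ with $v\in V(G)$.

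We check the remaining conditions in the infinite pattern of all tiles. Translating $v$ by an even vector $w$ translates $T_v$ by $L(w)$. Replacing $v$ by $(-1,0)-v$ replaces $T_v$ by $(7,0)-T_v$. These symmetries can take any $v$ to the origin, so it suffices to examine $T_{(0,0)}=T$.

All cells with a corner in $T$ lie in the window $[-2,13]\times[-2,4]$. The tile $T_{(x,y)}$ lies within three rows of row $7y$, and the pattern has horizontal period $14$. From this, the only other tiles meeting the window are
\[
T_{(-1,0)}=(7,0)-T,\quad T_{(1,0)}=(21,0)-T,\quad T_{(0,1)}=(2,7)-T,\quad T_{(2,1)}=(16,7)-T.
\]
They are disjoint from $T$, and are drawn in Figure~\ref{fig:hexwindow} as \texttt{a}, \texttt{b}, \texttt{c}, \texttt{d}, respectively. The first three belong to the three neighbors of the origin.

\begin{figure}[ht]
\centering
\begin{minipage}{3.1in}
\begin{verbatim}
 4  c-c-c-c-c           d-d-d   d-d
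          |
 3      o-N-o-o-o   o-o-o
        | # | # |   |   |
 2      o-o-o-o-o-o-o   o-o-o-o
              | # |           |
 1  a-a-a     o-o-o-o-o-o   o-o-b-b
    |   |       | # | # |   | # |
 0  a-a-a-a-a-a-W-o-o-o-o-o-E-b-b-b
      |   |   |       | # | # |   |
-1    a-a-a-a-a-a     o-o-o-b-b   b
            |   |           |
-2  a-a   a-a-a-a-a-a-a     b-b-b-b

   -2   0   2   4   6   8  10  12
\end{verbatim}
\end{minipage}
\caption{The surroundings of $T$ when all tiles are present. Pixels with a corner in $T$ are marked \texttt{\#}.}
\label{fig:hexwindow}
\end{figure}

Exactly five edges leave $T$. Three are the links, which join $W$, $E$, and $N$ to the ports of the same names in $T_{(-1,0)}$, $T_{(1,0)}$, and $T_{(0,1)}$. The other two go from $(9,-1)$ and $(11,1)$ to $T_{(1,0)}$. All five start at even points. So (ii) and (iii) hold, and Lemma~\ref{lem:sub} applies.

Eight pixels have a corner in $T$. They form a chain in which only consecutive pixels meet, so no vertex lies on three pixels. Omitting tiles creates no new pixels. Hence $G^*$ is thin.
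\end{proof}

\section{Polygonal Square Grid Graphs are Hard}\label{sec:square}

By (F1), the next theorem gives Theorem~\ref{thm:main}(c).

\begin{theorem}\label{thm:square}
Hamiltonicity of square grid graphs reduces in polynomial time to Hamiltonicity of polygonal square grid graphs.
\end{theorem}

Here a link must lie on a pixel, so neighboring tiles have to touch along further edges. We end each arm of the tile in a short staircase, which prevents a Hamiltonian cycle from using them.

\subsection{The Tile}

Identify $(x,y)$ with the complex number $x+yi$, and again color points by the parity of $x+y$. The \defn{arm} $Q$ consists of the following 16 points.
\[
\begin{array}{c|cccc}
y & 0 & 1 & 2 & 3\\ \hline
x & [1,4] & [1,5] & [3,6] & [4,6]
\end{array}
\]
Let $m=(1,0)$, $c=(1,1)$, and $p=(5,1)$. Figure~\ref{fig:arm} gives Hamiltonian paths of $Q$ from $m$ to $c$ and from $m$ to $p$.

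\begin{figure}[ht]
\centering
\begin{minipage}{2.8in}
\begin{verbatim}
      o-o-o               o-o-o
      |   |               |   |
    o-o o-o             o-o o-o
    |   |               |   |
c-o-o o-p           c-o o-o p
      |             | |   |
m-o-o-o             m o-o-o
\end{verbatim}
\end{minipage}
\caption{Two Hamiltonian paths of the arm $Q$.}
\label{fig:arm}
\end{figure}

For $j\in\mathbb Z/4\mathbb Z$, let $Q_j,m_j,c_j,p_j$ be the rotations of $Q,m,c,p$ obtained by multiplying by $i^j$. The tile, shown in Figure~\ref{fig:square}, is
\[
T=\{0\}\cup Q_0\cup Q_1\cup Q_2\cup Q_3 .
\]
Its ports are the even points $p_0,\dots,p_3$.

\begin{lemma}\label{lem:ports}
Any two ports $p_j,p_k$ are the ends of a Hamiltonian path of $T$.
\end{lemma}

\begin{proof}
For every $l$, the vertex $m_l$ is adjacent to both $0$ and $c_{l-1}$. Starting at $0$, traverse $Q_{j+1},\dots,Q_{k-1}$ in turn, each from its $m$ to its $c$, and then traverse $Q_k$ from $m_k$ to $p_k$. In the same way, a second path from $0$ covers $Q_{k+1},\dots,Q_j$ and ends at $p_j$. Join the two paths at $0$.
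\end{proof}

\begin{figure}[ht]
\centering
\begin{minipage}{3.3in}
\begin{verbatim}
 6  . . . 1 1 . . . . . . . . . . . .
 5  . . . 1 1 1 . . . . . . . . . . .
 4  . . . 1 1 1 1 . . . . . . . . . .
 3  . . . . 1 1 1 . . . 0 0 0 . . . .
 2  . . . . . 1 1 . . 0 0 0 0 x x x x
 1  . . . . . 1 1 0 0 0 0 0 x x x x x
 0  . . 2 2 2 2 * 0 0 0 0 x x x x . .
-1  . 2 2 2 2 2 3 3 . . . x x x . . .
-2  2 2 2 2 . . 3 3 . . . . . . . . .
-3  2 2 2 . . . 3 3 3 . . . . . . . .
-4  . . . . . . 3 3 3 3 . . . . . . .
-5  . . . . . . . 3 3 3 . . . . . . .
-6  . . . . . . . . 3 3 . . . . . . .

   -6  -4  -2   0   2   4   6   8  10
\end{verbatim}
\end{minipage}
\caption{The square tile. Points of $Q_j$ are labeled $j$, and the origin is \texttt{*}. The points \texttt{x} form the facing arm $t-Q$ of the next tile.}
\label{fig:square}
\end{figure}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
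Let $t=11+2i$. On input $G$, output the grid graph $G^*$ induced by the tiles
\[
T_v=tv+T,\qquad v\in V(G).
\]

\emph{Contacts.} The tile $T$ lies within distance $\sqrt{45}$ of $0$. If $u$ and $v$ are distinct and nonadjacent, then $|tu-tv|\ge\sqrt{250}>2\sqrt{45}+\sqrt2$, so no cell meets both $T_u$ and $T_v$. Up to translation and rotation, an adjacent pair of tiles is $T$ and $t+T$. The first lies in $x\le6$ and the second in $x\ge5$. So a cell meeting both lies in $4\le x\le7$, where only their arms $Q$ and $t-Q$ occur. These arms are disjoint. Thus the tiles are disjoint, and the cells at each vertex of $Q\cup\{0\}$ are as in Figure~\ref{fig:square}, with the points \texttt{x} either all present or all absent.

\emph{The output is polygonal.} In both cases, each vertex of $Q\cup\{0\}$ and each edge at such a vertex lies on a pixel. Moreover, each of these vertices that has degree $4$ lies on at least three pixels. A vertex whose pixels were not consecutive would have degree $4$ and only two pixels. By symmetry the same holds in every arm, so $G^*$ is polygonal.

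\emph{Only links can be used between tiles.} The edges between $Q$ and $t-Q$ are the link from $p=(5,1)$ to $t-p=(6,1)$, two edges at $q=(6,2)$, and two edges at the corresponding vertex $t-q=(5,0)$ of the other arm. The vertices $(3,2)$, $(4,3)$, and $(6,3)$ have degree $2$ in $G^*$, so any Hamiltonian cycle contains the path
\[
(3,2),\ (4,2),\ (4,3),\ (5,3),\ (6,3),\ q.
\]
This leaves $(5,2)$ with only two available neighbors, $p$ and $q$, and it must use both. So both cycle edges at $q$ lie inside $Q$. The same argument applies to $t-q$. Hence the link is the only edge between the two tiles that the cycle can use.

This proves (ii) and (iii), and Lemma~\ref{lem:ports} is (i). By Lemma~\ref{lem:sub}, $G^*$ is Hamiltonian if and only if $G$ is.
\end{proof}

\section{Conclusion and Further Questions}

Thin hexagonal and polygonal square grid graphs inherit their hardness directly from the unrestricted grids, with the number of vertices multiplied by exactly $37$ and $65$. We do not know whether smaller tiles exist. The hexagonal tile has holes, so our method says nothing about the third question of Arkin et al.~\cite{Arkin}, which concerns hexagonal grid graphs without holes.

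\end{document}
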